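\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[all]{xy}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\Integ}{\mathbb{Z}}
\newcommand{\Lscr}{\mathscr{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\urad}[1]{{#1}_{\mathrm{u}}}
\newcommand{\setspec}[2]{\big\{\,#1 \mid #2\,\big\}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\lnd}{LND}
\DeclareMathOperator{\lfd}{LFD}
\DeclareMathOperator{\DJL}{DJL}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\CS}{CS}
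\DeclareMathOperator{\NU}{NU}
\DeclareMathOperator{\Borel}{Borel}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}

\swapnumbers
\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{noname}[subsection]{}

\title[Borel subgroups and maximal nested unipotent subgroups]{Borel subgroups and maximal nested unipotent subgroups:\\ a short proof of the correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chitayat, Daigle and Regeta showed that the Borel subgroups of the automorphism group of an affine variety are in bijection with its maximal nested unipotent subgroups, compatibly with Lie algebras and with conjugation. We give a short proof of their theorem. A maximal solvable Lie algebra of locally finite derivations turns out to consist of all locally finite derivations that normalize its locally nilpotent part, and this one identity yields both maximality and uniqueness. The structure theory of solvable automorphism groups, which the original proof imports, is replaced by a dimension count.
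\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\bk$ of characteristic zero and an irreducible affine $\bk$-variety $X$, and put $B=\bk[X]$. The {\it Borel subgroups\/} of the ind-group $\Aut(X)$ are its maximal connected solvable subgroups; they form a set $\Borel(X)$. The {\it unipotent\/} elements of $\Aut(X)$ are the identity and the elements of its $\mathbb{G}_a$-subgroups, and $\urad G$ denotes the set of unipotent elements of a subgroup $G$. We call $U$ a {\it nested unipotent\/} subgroup if $U=\urad U$ and $U=\bigcup_n U_n$ for some algebraic subgroups $U_0\subseteq U_1\subseteq\cdots$. Its Lie algebra is $\Lie(U)=\bigcup_n\Lie(U_n)$. These subgroups form a set $\NU(X)$.

\bigskip

\noindent{\bf The correspondence.}
Let $\lnd(B)\subseteq\lfd(B)\subseteq\Der(B)$ be the sets of locally nilpotent, locally finite and arbitrary $\bk$-derivations of $B$. We set:
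\begin{align*}
\Sol(B) &= \text{the set of solvable Lie subalgebras of $\Der(B)$ contained in $\lfd(B)$,}\\
\Nil(B) &= \text{the set of Lie subalgebras of $\Der(B)$ contained in $\lnd(B)$.}
\end{align*}
A sequence $(D_1,\dots,D_m)$ of commuting, $B$-linearly independent elements of $\lnd(B)$ is called {\it admissible}. It determines rings $A_i=\bigcap_{j\ge i}\ker D_j$ and a {\it de Jonqui\`eres-like algebra}
$$
\textstyle\Lscr(D_1,\dots,D_m)=\setspec{\delta\in\Der(B)}{s\delta\in\sum_{i=1}^m A_iD_i\text{ for some }s\in A_1\setminus\{0\}},
$$
understood to be $0$ if $m=0$. These algebras form a set $\DJL(B)$. All our sets of groups and algebras are ordered by inclusion, and $\max P$ is the set of maximal elements of a poset $P$.

Our aim is to prove the main result of Chitayat, Daigle and Regeta on Borel subgroups \cite[Theorems B, D and 7.21]{CDR}.

\begin{theoremA}
Consider the diagram
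\begin{equation}\label{diagram}
\vcenter{\xymatrix@R=9mm@C=28mm{
\Borel(X)\ar[d]_-{\Lie}\ar[r]^-{G\mapsto\urad G}_-{\rho_X} & \max\NU(X)\ar@<-.5ex>[d]_-{\Lie}\\
\max\Sol(B)\ar[r]^-{\fb\mapsto\fb\cap\lnd(B)}_-{\rho_B} & \max\DJL(B)\ar@<-.5ex>[u]_-{\exp}
}}
\end{equation}
\begin{enumerate}[\rm(a)]
\item The five arrows are well-defined bijections. For each of them, two elements are conjugate exactly when their images are.
\item We have $\Lie\circ\rho_X=\rho_B\circ\Lie$, and the two arrows on the right are mutually inverse.
\item Each $U\in\max\NU(X)$ lies in exactly one Borel subgroup, namely $\rho_X^{-1}(U)$.
\end{enumerate}
\end{theoremA}

\bigskip

\noindent{\bf Earlier work and the present proof.}
The proof in \cite{CDR} takes the right side of \eqref{diagram} from Perepechko \cite{P} and the left side from Arzhantsev and Zaidenberg \cite{AZ}. It depends on the structure theory of Cantat, Kraft, Regeta and van Santen \cite{CKRS}, which proceeds by induction on derived length and dimension, using geometric quotients and a version of the Lie--Kolchin theorem. The map $\rho_B$ is then handled by two separate arguments, one for maximality and one for uniqueness \cite[Propositions 6.7 and 6.14]{CDR}. These are combined by comparing ranks of gradings in an auxiliary poset.

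We simplify this in two places. First, we show directly that if $\fb\in\max\Sol(B)$ and $\fu=\fb\cap\lnd(B)$, then
\begin{equation}\label{formula}
\fb=\setspec{\delta\in\lfd(B)}{[\delta,\fu]\subseteq\fu}.
\end{equation}
So $\fu$ determines $\fb$. Moreover, no locally nilpotent derivation outside $\fu$ normalizes $\fu$, which forces $\fu$ to be maximal. Only one grading is ever considered.

Second, what we need from \cite{CKRS} follows by bounding the rank of a differential (Proposition \ref{bounded}), and the left side of \eqref{diagram} is then a matter of linear algebraic groups. Apart from basic facts on algebraic groups and ind-groups, the only result that we quote is Skutin's triangulation theorem (Theorem \ref{skutin}), which is also used in \cite{CDR}.

Several ingredients are borrowed. The removal of extreme homogeneous components in the proof of \eqref{formula} rests on a standard observation (see \cite{FZ}). It is used in \cite[Proposition 6.14]{CDR} under the hypothesis that $\fu$ is maximal; our point is that maximality of $\fb$ suffices. Lemma \ref{extension} comes from \cite{CDR2}, and we give a condensed form of its proof. Proposition \ref{bounded} is a special case of \cite[Theorem A]{CKRS}, which also covers quasi-affine varieties and positive characteristic, and whose commutative case is in \cite{CRX}. Our proof of it is in the spirit of Ramanujam \cite{R} and of Kraft and Zaidenberg, who treat groups generated by connected algebraic subgroups \cite[Theorems A and B]{KZ}. Related infinitesimal methods for solvable ind-groups appear in \cite{PZ}.

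\section{Preliminaries}

\begin{noname}\label{posets}
Let $f:P\to Q$ be a map of posets such that $f(p)\le f(p')\Leftrightarrow p\le p'$ and such that every element of $Q$ is bounded above by some $f(p)$. Then $f$ restricts to a bijection $\max P\to\max Q$.
\end{noname}

\begin{noname}\label{ind}
We use \cite{FK} as a reference for ind-groups. We identify $\Aut(X)$ with $\Aut_\bk(B)$ by $g\mapsto(g^{-1})^*$ and write $e$ for the identity. Let $G$ be a closed subgroup of $\Aut(X)$. Its Lie algebra is the union of the Zariski tangent spaces $T_eW$, for $W\ni e$ a closed algebraic subset of $G$. We view it as a subalgebra of $\Der(B)$.
\begin{enumerate}[\rm(a)]
\item The group $G$ acts on $B$, and by conjugation on $\Der(B)$. For a vector $v$ of either space and $W$ as above, $w\mapsto wv$ is a morphism from $W$ to a finite dimensional subspace. Its differential at $e$ is $\delta\mapsto\delta\cdot v$, where $\delta\cdot v$ means $\delta(v)$ or $[\delta,v]$ respectively. These properties pass to quotients of $G$-stable subspaces.

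\item If $G$ is connected, it has irreducible closed algebraic subsets $e\in W_0\subseteq W_1\subseteq\cdots$ such that each algebraic subset of $G$ lies in some $W_n$ \cite[Propositions 1.6.3 and 2.2.1]{FK}.

\item The closure of a subgroup $H$ is a subgroup, and $[\overline H,\overline H]\subseteq\overline{[H,H]}$. Hence $\Borel(X)=\max\CS(X)$, where $\CS(X)$ is the set of closed connected solvable subgroups of $\Aut(X)$.
\end{enumerate}
\end{noname}

\begin{noname}\label{GV}
A set of linear maps $B\to B$ is {\it locally finite\/} if $B$ is a union of finite dimensional subspaces stable under it, and {\it weakly locally finite\/} if all its finite subsets are locally finite. Algebraic subgroups of $\Aut(X)$ are locally finite.

Let $V$ be a finite dimensional subspace that generates the algebra $B$. Its stabilizer $G_V$ in $\Aut(X)$ is an algebraic subgroup, isomorphic to the stabilizer in $\GL(V)$ of the kernel of $\Sym V\to B$, and $\Lie(G_V)=\setspec{\delta\in\Der(B)}{\delta V\subseteq V}$. So a set of automorphisms (resp.\ derivations) is locally finite if and only if it lies in some $G_V$ (resp.\ some $\Lie(G_V)$). Unipotence in $G_V$ and local nilpotence in $\Lie(G_V)$ can be tested on $V$.
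\end{noname}

\begin{noname}\label{alg}
Let $H,H'$ be algebraic subgroups of $\Aut(X)$. In view of \ref{GV}, the following are textbook facts on linear algebraic groups in characteristic zero.
\begin{enumerate}[\rm(a)]
\item $\Lie(H\cap H')=\Lie(H)\cap\Lie(H')$. (Choose $V$ with $H'\subseteq G_V$, pass to the stabilizer of $V$ in $H$, and intersect inside $G_V$. Both operations commute with $\Lie$.) In particular, if $H$ is connected and $\Lie(H)\subseteq\Lie(H')$ then $H\subseteq H'$.

\item By (a), for each locally finite Lie subalgebra $\fs$ of $\Der(B)$ there is a smallest algebraic subgroup $H(\fs)$ whose Lie algebra contains $\fs$. It is connected, and if $\fs$ is solvable then $H(\fs)$ is solvable of the same derived length \cite[7.8, 7.9]{B}.

\item If $H$ is connected and solvable, then $\urad H$ is a closed subgroup containing $[H,H]$, we have $\Lie(\urad H)=\Lie(H)\cap\lnd(B)$, and $H=T\ltimes\urad H$ for every maximal torus $T$ of $H$ \cite[10.6]{B}.

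\item The maps $\exp$ and $\Lie$ are mutually inverse bijections between the locally finite members of $\Nil(B)$ and the unipotent algebraic subgroups of $\Aut(X)$ \cite[IV, \S2]{DG}.
\end{enumerate}
\end{noname}

The next statement is due to Skutin \cite[Proposition, Corollary 1 and Theorem 6]{S}; for this form of it, see \cite[Lemma 3.3]{P}.

\begin{theorem}\label{skutin}
Let $\fu\in\Nil(B)$, $A=\bigcap_{D\in\fu}\ker D$ and $K=\Frac A$. There are $x_1,\dots,x_m\in B$, algebraically independent over $K$, such that $K\otimes_AB=K[x_1,\dots,x_m]$ and
$$
\textstyle\fu\subseteq\fj:=\bigoplus_{i=1}^m K[x_1,\dots,x_{i-1}]\,\partial_i,\qquad\text{where }\partial_i=\partial/\partial x_i.
$$
\end{theorem}

\section{Locally finite sets and solvable subgroups}

\begin{lemma}[\cite{CDR2}]\label{extension}
\mbox{}
\begin{enumerate}[\rm(a)]
\item Every element of $\Sol(B)$ is weakly locally finite.
\item Let $\fh\in\Sol(B)$ and let $\fs$ be a subspace of $\Der(B)$ spanned by locally finite derivations. If $[\fs,\fs]\subseteq\fh\subseteq\fs$ then $\fs\in\Sol(B)$.
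\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fh$ be any weakly locally finite subspace of $\Der(B)$, and let $\delta\in\lfd(B)$ satisfy $[\delta,\fh]\subseteq\fh$. We claim that $\fh+\bk\delta$ is weakly locally finite. Given a finite set $F\subseteq\fh$, choose finite dimensional $\delta$-stable subspaces $V,V'$ of $B$ such that $V$ generates $B$ and $F(V)\subseteq V'$. The space $\fh_0=\setspec{D\in\fh}{DV\subseteq V'}$ is finite dimensional, contains $F$, and satisfies $[\delta,\fh_0]\subseteq\fh_0$. The elements $D_1\cdots D_r(v)$, with $r\ge0$, $D_i\in\fh_0$ and $v\in V$, therefore span a finite dimensional space. It contains $V$, is stable under $F$, and is stable under $\delta$ by the Leibniz rule. The claim follows by \ref{GV}.

If $[\fs,\fs]\subseteq\fh\subseteq\fs$, then every subspace between $\fh$ and $\fs$ is an ideal of $\fs$. If moreover $\fs$ is spanned by locally finite derivations, we can adjoin them to $\fh$ one at a time, so $\fs$ is weakly locally finite. This gives (a) by induction on the derived length, and then it gives (b).
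\end{proof}

\begin{proposition}\label{bounded}
Let $G$ be a closed solvable subgroup of $\Aut(X)$. Every irreducible closed algebraic subset $W$ of $G$ that contains $e$ is locally finite.
\end{proposition}

\begin{proof}
Let $W^n$ be the set of products of $n$ elements of $W$, and let $\Gamma=\bigcup_nW^n$. The subspace $E=T_e\overline{W^{-1}W}$ of $\Lie(G)$ is finite dimensional. Put $\fa=\sum_{\gamma\in\Gamma}\gamma E\gamma^{-1}\subseteq\Lie(G)$. Let $M$ be either $B$ or a quotient of two $G$-stable subspaces of $\Der(B)$. We claim:
\begin{equation}\label{count}
\begin{minipage}{.85\textwidth}
if the image of $\fa$ in $\operatorname{End}_\bk(M)$ has finite dimension $d$, then $\Gamma v$ spans a finite dimensional space for every $v\in M$.
\end{minipage}
\end{equation}
Consider the morphism $W\times\dots\times W\to M$ that sends $(w_1,\dots,w_n)$ to $u=w_1\cdots w_nv$. Replacing $w_i$ by $w_ih$, where $h\in w_i^{-1}W$, turns $u$ into $\gamma h\gamma^{-1}u$ with $\gamma=w_1\cdots w_i$. So the $i$th partial differential at $(w_1,\dots,w_n)$ takes its values in $(\gamma E\gamma^{-1})\cdot u\subseteq\fa\cdot u$. Hence the differential has rank at most $d$ at every point, and $\dim\overline{W^nv}\le d$ because the characteristic is zero. The irreducible varieties $\overline{W^nv}$ increase with $n$ and have bounded dimension, so they are eventually equal. Thus $\Gamma v\subseteq\overline{W^nv}$ for some $n$, which proves \eqref{count}.

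By \eqref{count} with $M=B$, it suffices to show that $\dim\fa<\infty$. Let $G^{[i]}$ be the closure of the $i$th derived subgroup of $G$ and let $\fg_i=\Lie(G^{[i]})$. These spaces are $G$-stable, and $\fg_i=0$ for large $i$. For $g\in G^{[i]}$, the morphism $h\mapsto ghg^{-1}h^{-1}$ sends $G^{[i]}$ to $G^{[i+1]}$, so $g\delta g^{-1}-\delta\in\fg_{i+1}$ for all $\delta\in\fg_i$. Differentiating with respect to $g$ gives $[\fg_i,\fg_i]\subseteq\fg_{i+1}$.

We show by induction that $\fa$ is finite dimensional modulo $\fg_i$, the case $i=0$ being trivial. Suppose that $F$ is a finite dimensional space with $E\subseteq F\subseteq\fa\subseteq F+\fg_i$. The spaces $wFw^{-1}$, $w\in W$, span a finite dimensional subspace of $\fa$, so they all lie in $F+F'$ for some finite dimensional $F'\subseteq\fg_i$. Let $F''=\sum_{\gamma\in\Gamma}\gamma F'\gamma^{-1}\subseteq\fg_i$. Then $F+F''$ contains $E$ and is stable under conjugation by $W$, so
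$$
\fa\subseteq F+F''.
$$
The subspace $\fa\cap\fg_i$ has finite codimension in $\fa$ and acts trivially on $M=\fg_i/\fg_{i+1}$. By \eqref{count}, the image of $F''$ in $M$ is finite dimensional. So $\fa$ is finite dimensional modulo $\fg_{i+1}$, as required.
\end{proof}

\begin{corollary}\label{dictionary}
\mbox{}
\begin{enumerate}[\rm(a)]
\item Let $G\in\CS(X)$ and $\fg=\Lie(G)$. Then $\fg\in\Sol(B)$, $\urad G\in\NU(X)$, and there is a torus $T\subseteq G$ such that
$$
[\fg,\fg]\subseteq\Lie(\urad G)=\fg\cap\lnd(B)\qquad\text{and}\qquad\fg=\Lie(T)\oplus\Lie(\urad G).
$$
\item The map $\Lie:\Borel(X)\to\max\Sol(B)$ is a well-defined bijection.
\item If $\fs\in\Sol(B)$ then $\fs\cap\lnd(B)$ belongs to $\Nil(B)$ and contains $[\fs,\fs]$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Take $W_n$ as in \ref{ind}(b), and let $G_n$ be the smallest closed subgroup containing $W_n$. It is algebraic by Proposition \ref{bounded}, and connected because its identity component contains $W_n$. Every algebraic subset of $G$ lies in some $G_n$, so $G=\bigcup_nG_n$ and $\fg=\bigcup_n\Lie(G_n)$. The derived length of $\Lie(G_n)$ is at most that of $G$, so $\fg\in\Sol(B)$. A torus acting faithfully on $X$ has dimension at most $\dim X$, so $G$ contains a torus $T$ of largest dimension. For large $n$ it is a maximal torus of $G_n$. Now apply \ref{alg}(c) to these $G_n$ and take unions.

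(b) We check the hypotheses of \ref{posets} for the increasing map $\Lie:\CS(X)\to\Sol(B)$. If $\Lie(G)\subseteq\Lie(G')$ then, in the notation of (a), each $\Lie(G_n)$ lies in some $\Lie(G'_r)$, so $G\subseteq G'$ by \ref{alg}(a).

Next, let $\fs\in\Sol(B)$. As $\fs$ has countable dimension, it is the union of finitely generated subalgebras $\fs_0\subseteq\fs_1\subseteq\cdots$, which are locally finite by Lemma \ref{extension}(a). The connected groups $H(\fs_0)\subseteq H(\fs_1)\subseteq\cdots$ of \ref{alg}(b) have bounded derived length. So the closure $G$ of their union belongs to $\CS(X)$, and $\fs\subseteq\Lie(G)$.

(c) With $G$ as just constructed, (a) gives $[\fs,\fs]\subseteq\fs\cap\Lie(\urad G)=\fs\cap\lnd(B)$.
\end{proof}

\section{De Jonqui\`eres-like algebras}

This section draws two consequences from Theorem \ref{skutin}. The first is the known description of the right side of \eqref{diagram}; compare \cite[Proposition 3.5]{P} and \cite[Proposition 4.34]{CDR}.

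\begin{lemma}\label{right}
\mbox{}
\begin{enumerate}[\rm(a)]
\item $\Nil(B)\subseteq\Sol(B)$.
\item The maps $\exp:\Nil(B)\to\NU(X)$ and $\Lie:\NU(X)\to\Nil(B)$ are mutually inverse isomorphisms of posets.
\item $\max\DJL(B)=\max\Nil(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the triangular algebra $\fj$ of Theorem \ref{skutin} is solvable. By Lemma \ref{extension}(a), each member of $\Nil(B)$ is then the union of an increasing sequence of locally finite subalgebras, so (b) follows from \ref{alg}(d).

(c) We apply \ref{posets}, and first check that $\DJL(B)\subseteq\Nil(B)$. Let $(D_1,\dots,D_m)$ be admissible and put $L_i=\sum_{j\ge i}A_jD_j$, a space spanned by locally nilpotent derivations. For $i\le j$, $a\in A_i$ and $b\in A_j$, the bracket $[aD_i,bD_j]=aD_i(b)D_j$ lies in $A_jD_j$, and it vanishes if $i=j$. So $[L_i,L_i]\subseteq L_{i+1}$. Starting from $L_{m+1}=0$, Lemma \ref{extension}(b) gives $L_1\in\Sol(B)$, and then Corollary \ref{dictionary}(c) gives $L_1\in\Nil(B)$. Any $\delta,\delta'\in\Lscr(D_1,\dots,D_m)$ kill $A_1$, so $(s\delta)^n=s^n\delta^n$ and $[s\delta,s'\delta']=ss'[\delta,\delta']$ for $s,s'\in A_1$. As $L_1$ is an $A_1$-module, it follows that $\Lscr(D_1,\dots,D_m)\in\Nil(B)$.

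Now let $\fu\in\Nil(B)$, with notation as in Theorem \ref{skutin}. Since $B$ is finitely generated, there is $a\in A\setminus\{0\}$ such that each $D_i=a\partial_i$ preserves $B$. Then $(D_1,\dots,D_m)$ is admissible and $A_i=B\cap K[x_1,\dots,x_{i-1}]$. Each $\delta\in\fu$ satisfies $a\delta=\sum_i\delta(x_i)D_i$ with $\delta(x_i)\in A_i$, so $\fu\subseteq\Lscr(D_1,\dots,D_m)$.
\end{proof}

The second consequence is a normalizer condition of the kind used in \cite{S,P}. We obtain it by well-ordering the monomial derivations, as in \cite{Ba}.

\begin{lemma}\label{normalizer}
If $\fu\subsetneq\fu'$ are elements of $\Nil(B)$, then $[D,\fu]\subseteq\fu$ for some $D\in\fu'\setminus\fu$.
\end{lemma}

\begin{proof}
Embed $\fu'$ in $\fj$ by Theorem \ref{skutin}. Grade $\fj$ by giving $x_1^{\alpha_1}\cdots x_{i-1}^{\alpha_{i-1}}\partial_i$ and its $K$-multiples the degree $(\alpha_1,\dots,\alpha_{i-1},-1,0,\dots,0)\in\Integ^m$. Order $\Integ^m$ lexicographically, starting from the last coordinate. The degrees that occur are negative, and they form a well-ordered set because their coordinates are at least $-1$. For $D\ne0$, let $\deg D$ be the largest degree occurring in $D$, and choose $D\in\fu'\setminus\fu$ with $\deg D$ minimal. For $D'\in\fu$, the element $[D,D']$ of $\fu'$ is zero or has degree at most $\deg D+\deg D'<\deg D$. So it lies in $\fu$.
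\end{proof}

\section{Gradings and normalizers}

We write $\Norm(\fu)=\setspec{\delta\in\Der(B)}{[\delta,\fu]\subseteq\fu}$. The following is formula \eqref{formula}.

\begin{proposition}\label{key}
If $\fb\in\max\Sol(B)$ and $\fu=\fb\cap\lnd(B)$, then $\fb=\Norm(\fu)\cap\lfd(B)$.
\end{proposition}

\begin{proof}
By Corollary \ref{dictionary}, $\fb=\Lie(G)$ for a Borel subgroup $G$, we have $[\fb,\fb]\subseteq\fu$, and $\fb=\ft\oplus\fu$ where $\ft$ is the Lie algebra of a torus $T\subseteq G$. In particular $\fb\subseteq\Norm(\fu)\cap\lfd(B)$.

The action of $T$ grades $B$ and $\Der(B)$ by the character group of $T$. The spaces $\fu$ and $\Norm(\fu)$ are $T$-stable, hence graded. Let $\delta\in\Norm(\fu)\cap\lfd(B)$. By Lemma \ref{extension}(b),
\begin{equation}\label{adjoin}
\fu+\bk\delta\in\Sol(B).
\end{equation}
We prove that $\delta\in\fb$ by induction on the number of nonzero homogeneous components of $\delta$.

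Suppose that $\delta$ is homogeneous. Then $[\ft,\delta]\subseteq\bk\delta$, so $\fs=\fb+\bk\delta$ satisfies $[\fs,\fs]\subseteq\fu+\bk\delta$. By \eqref{adjoin} and Lemma \ref{extension}(b) we have $\fs\in\Sol(B)$, and maximality of $\fb$ gives $\delta\in\fb$.

Suppose that $\delta$ is not homogeneous. Make the character group a totally ordered group. After reversing the order if necessary, the highest component $D$ of $\delta$ has degree $\chi\ne0$. If $f\in B$ is homogeneous of degree $\mu$, then $D^nf$ is the component of degree $\mu+n\chi$ of $\delta^nf$. The elements $\delta^nf$ span a finite dimensional space and so involve only finitely many degrees. Hence $D^nf=0$ for large $n$, that is, $D\in\lnd(B)$. Since $D\in\Norm(\fu)$, the homogeneous case gives $D\in\fb\cap\lnd(B)=\fu$. By \eqref{adjoin}, the element $\delta-D$ of $\Norm(\fu)$ is locally finite. It has fewer components than $\delta$, so it lies in $\fb$, and therefore so does $\delta$.
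\end{proof}

\begin{corollary}\label{bottom}
The map $\rho_B:\max\Sol(B)\to\max\Nil(B)$, $\fb\mapsto\fb\cap\lnd(B)$, is a well-defined bijection. Its inverse is $\fu\mapsto\Norm(\fu)\cap\lfd(B)$.
\end{corollary}

\begin{proof}
Let $\fb\in\max\Sol(B)$. Then $\fu=\fb\cap\lnd(B)$ belongs to $\Nil(B)$ by Corollary \ref{dictionary}(c), and Proposition \ref{key} gives $\Norm(\fu)\cap\lnd(B)=\fu$. So $\fu$ is maximal by Lemma \ref{normalizer}, and $\rho_B$ is well defined. Proposition \ref{key} also recovers $\fb$ from $\fu$, so only surjectivity remains.

Let $\fu\in\max\Nil(B)$, and consider the set of all $\fs\in\Sol(B)$ containing $\fu$. It is nonempty by Lemma \ref{right}(a). Each member satisfies $[\fs,\fs]\subseteq\fs\cap\lnd(B)=\fu$, by Corollary \ref{dictionary}(c) and maximality of $\fu$. The union of a chain of members therefore has its derived algebra in $\fu$, and is again a member. Zorn's Lemma gives $\fb\in\max\Sol(B)$ with $\fb\cap\lnd(B)=\fu$.
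\end{proof}

\section{Borel subgroups of $\Aut(X)$}

\begin{noname}
{\bf Proof of Theorem A.}
We have $\max\DJL(B)=\max\Nil(B)$ by Lemma \ref{right}(c). In diagram \eqref{diagram}, the left arrow is a bijection by Corollary \ref{dictionary}(b), the bottom arrow is a bijection by Corollary \ref{bottom}, and the right arrows are mutually inverse bijections by Lemma \ref{right}(b). For $G\in\Borel(X)$, Corollary \ref{dictionary}(a) gives
$$
\urad G=\exp\big(\Lie(G)\cap\lnd(B)\big).
$$
So $\rho_X=\exp\circ\rho_B\circ\Lie$ is a well-defined bijection and the diagram commutes. All five bijections are equivariant for the conjugation action of $\Aut(X)$, so they match conjugacy classes. This proves (a) and (b).

Finally, if $U\in\max\NU(X)$ lies in $G\in\Borel(X)$, then $U\subseteq\urad G\in\NU(X)$, so $U=\urad G$ and $G=\rho_X^{-1}(U)$. As $\rho_X^{-1}(U)$ does contain $U$, this proves (c).
\hfill\qedsymbol
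\end{noname}

\end{document}
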